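\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title{Spectral convergence of diffusion maps: a short proof and the sharp eigenfunction rate for Sinkhorn weights}
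\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffusion maps estimates the eigenvalues and eigenfunctions of a weighted Laplacian from a sample. On a flat torus, Wormell and Reich bounded its error for the standard and the Sinkhorn normalisations, with bias of first and second order respectively in the timestep $\eps$. We give a short proof that treats both normalisations together, using Taylor's formula, a Neumann series and the contraction principle. It requires less smoothness for the standard weights and improves the bound on the sampling error.

One clause of the original theorem needs correction. For Sinkhorn weights and a density with $s>2$ derivatives the eigenvalue bias is $O(\eps^2)$, but this rate is guaranteed for eigenfunctions in the sup norm if and only if $s>3$. For $2<s<3$ we prove the rate $O(\eps^{(s+1)/2})$ and show that the exponent is optimal.
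\end{abstract}

\section{Introduction}\label{s:intro}

The diffusion maps algorithm \citep{CL06} reads the geometry of a probability density $\rho$ off the leading eigenvectors of a Markov matrix built on a sample $x^1,\dots,x^M$. From a Gaussian kernel $k_\eps$ of variance $\eps$ and a positive weight vector $u$ one forms
\[
K=\big(\tfrac1M k_\eps(x^i,x^j)\big)_{i,j},\qquad P=\diag(Ku)^{-1}K\diag(u).
\]
The standard weights are $u=(K1)^{-\alpha}$ with $\alpha\in[0,1]$. The Sinkhorn weights are those that make $P$ symmetric, and hence doubly stochastic \citep{S64,MC19}. In either case $P$ approximates $e^{\eps\cL}$ for a weighted Laplacian $\cL$. The error consists of a bias, due to $\eps>0$, and a variance error, due to $M<\infty$.

\citet{WR21} bounded both errors on a flat torus, for eigenvalues and for eigenfunctions in the sup norm. Their main theorems give a bias of $O(\eps)$ for standard weights and $O(\eps^2)$ for Sinkhorn weights, under weak assumptions on $\rho$. The proof interpolates Sinkhorn iteration by a rapidly oscillating nonlinear PDE and applies an averaging theorem. It then uses parabolic Schauder estimates, Gaussian bounds on fundamental solutions, fractional Sobolev spaces, covering numbers of Hardy spaces and a two-norm spectral stability argument.

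For the traditional normalisations, results on general manifolds, several with better variance rates, are due to \citet{CGT22}, \citet{CW22}, \citet{W24} and \citet{GLV25}, among others. For Sinkhorn weights, \citet{ChL24} prove convergence of the graph Laplacian on a fixed test function when $\rho\in C^6$. \citet{LC23} and \citet{M24} expand the weights for smooth densities, and \citet{AHMP25} compare the continuum operator with a Langevin diffusion. We know of no other proof of the second-order spectral bound.

Our first aim is to prove the theorems of \citet{WR21} by elementary means. Write $\cC_\eps$ for Gaussian convolution. There are four observations.
\begin{enumerate}[(i)]
\item The continuum Sinkhorn problem is $h\,\cC_\eps h=\rho$, which prescribes the geometric mean of $h$ and $\cC_\eps h$. Their arithmetic mean differs from this by $O(\eps^2)$. To the accuracy we need, the problem is therefore linear and can be solved explicitly.
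\item The weighted continuum graph Laplacian of a function is the divergence of an average of products of translates. Taylor's formula and the product rule expand such an average to twice the order that the smoothness of its factors suggests.
\item The resolvent of the graph Laplacian is a Neumann series around the resolvent for a uniform density, which is a sum of Gaussian convolutions.
\item The sampling error is controlled by the empirical moments of small cubes.
\end{enumerate}
Beyond these we use only textbook facts, listed in Section~\ref{s:function}. No result of \citet{WR21} is assumed.

Our second aim is to correct one clause. Theorem~3.3(b) of \citet{WR21} asserts an $O(\eps^2)$ sup-norm bias for Sinkhorn eigenfunctions whenever $\rho\in W^{s,\infty}$ with $s>2$. \emph{This is false for $2<s\le3$.} The approximate eigenfunctions are analytic at scale $\eps^{1/2}$, so approximating a limit to $O(\eps^2)$ forces that limit to have almost four derivatives, whereas in general it has $s+1$. We prove the clause for $s>3$, give counterexamples for all other $s$, and find the optimal exponent in that range. Every other assertion of their two spectral theorems is proved in full.

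Several ideas are borrowed. From \citet{WR21} we keep the Hardy space on a strip of width $\eps^{1/2}$, the error parameter $\delta$, the splitting of the kernel into half-steps, and the inversion of $I+P$ to perturb the weights. Measuring the residual of an eigenfunction in a negative norm is central to \citet{GLV25} and \citet{D26}, who work in $L^2$-based spaces. Heat smoothing estimates are summed over timesteps in \citet{CW26}. The divergence formula in (ii) is the lemma of \citet{N55}, the second-order cancellation is that of \citet{St68}, and the expansions in (iv) resemble those of the fast Gauss transform \citep{GS91}.

Sections~\ref{s:notation} and~\ref{s:main} contain the notation and statements, and Section~\ref{s:function} two elementary lemmas. The bias is treated in Sections~\ref{s:weights} and~\ref{s:deterministic}, and the variance error in Sections~\ref{s:kernel} and~\ref{s:weighted}. Section~\ref{s:spectral} completes the proof. The counterexamples are in the appendix.

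\section{Notation}\label{s:notation}

\subsection{Operators}

Let $\D=(\R/L\mathbb Z)^d$, and regard functions on $\D$ as periodic functions on $\R^d$. Let $\rho$ be a probability density on $\D$ and $\rho^M$ the empirical measure of a sample. A superscript $(M)$ indicates that a formula holds both for $\rho$ and for $\rho^M$. Throughout, $\eta=\eps^{1/2}$ and $X$ is a standard Gaussian vector in $\R^d$.

Let $g_t(x)=(2\pi t)^{-d/2}e^{-x\cdot x/2t}$, with periodisation $g_{t,L}$. Convolution with this kernel is $\cC_t=e^{t\Delta/2}$, so that $\cC_\eps u(x)=\E u(x+\eta X)$. The kernel operators and the Markov operators are
\[
\cK^{(M)}_t u=\cC_t(u\rho^{(M)}),\qquad
\cP^{(M)}_\eps u=\frac{\cK^{(M)}_\eps(U^{(M)}_\eps u)}{\cK^{(M)}_\eps U^{(M)}_\eps},
\]
and the graph Laplacians are $\cL^{(M)}_\eps=\eps^{-1}(\cP^{(M)}_\eps-I)$. The positive weight $U_\eps^{(M)}$, a function $\sigma$ and an order $q$ depend on the normalisation:
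\[
\begin{array}{llll}
\text{standard:}& U^{(M)}_\eps=(\cK^{(M)}_\eps1)^{-\alpha},&\sigma=\rho^{1-\alpha},&q=1;\\[3pt]
\text{Sinkhorn:}& U^{(M)}_\eps\,\cK^{(M)}_\eps U^{(M)}_\eps=1,&\sigma=\rho^{1/2},&q=2.
\end{array}
\]
On the sample points $\cP^M_\eps$ acts as the matrix $P$. The limiting generator is
\[
\cL u=\half\Delta u+\nabla\log\sigma\cdot\nabla u=\half\sigma^{-2}\nabla\cdot(\sigma^2\nabla u).
\]

We will construct the Sinkhorn weights below, and recall here why they are unique. The ratio $a$ of two solutions satisfies $a\,\cP a=1$, where $\cP$ is Markov with a positive kernel. Let $a_\pm$ be its extreme values on the support of the measure. Evaluating at a minimum gives $a_-a_+\ge1$, so $\cP a\le a_-$ at a maximum. Hence $a$ is constant on the support, and then $a\equiv1$.

Finally, put
\[
h=\rho U_\eps,\qquad m=h\,\cC_\eps h .
\]
Then $\cP_\eps u=\cC_\eps(hu)/\cC_\eps h$, and $\cL_\eps$ is symmetric with respect to $m\,\dd x$. For Sinkhorn weights $m=\rho$.

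\subsection{Function spaces}

We write $C^a$ for the H\"older spaces and $\|\cdot\|_0$ for the sup norm. \citet{WR21} use the spaces $W^{s,\infty}=(I-\Delta)^{-s/2}L^\infty$. Since $W^{a,\infty}\subset C^{b}\subset W^{c,\infty}$ continuously for $a>b>c\ge0$, a hypothesis of the form ``$s>s_0$'' means the same in either scale.

Fix any $Z_0>0$ and set $\zeta=Z_0\eta$. Let $H^\infty_\zeta$ be the Banach algebra of continuous functions on $\D_\zeta=\D+i[-\zeta,\zeta]^d$ that are analytic in the interior, with the sup norm $\|\cdot\|_\zeta$. Operator norms carry the same subscripts. As $|g_t(x+iy)|=e^{|y|^2/2t}g_t(x)$,
\begin{equation}\label{e:strip}
\|\cC_t\|_{0\to\zeta}\le e^{dZ_0^2}\qquad(t\ge\eps/2).
\end{equation}

\subsection{Eigendata}

Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\cL$, with eigenspaces $E_k$. The operator $\cP^{(M)}_\eps$ is compact, self-adjoint and positive semi-definite on $L^2$ of the measure $U_\eps^{(M)}(\cK_\eps^{(M)}U_\eps^{(M)})\rho^{(M)}$, and maps that space into $C^0$. Its non-zero eigenvalues on $C^0$ are therefore semisimple and lie in $(0,1]$. In decreasing order we write them as $\exp(-\eps\lambda^{(M)}_{k,\eps})$. Let $\bar E^{(M)}_{k,\eps}$ be the sum of the eigenspaces with indices $j$ such that $\lambda_j=\lambda_k$.

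The distance $d_{C^0}(E,F)$ between two subspaces is the supremum of the $C^0$ distance from a point in the $C^0$ unit ball of either one to the other. Resolvents are written $R_z(\cA)=(z-\cA)^{-1}$.

\subsection{Dependence of constants}

Fix a ceiling $\lambda_*>0$, enlarged if necessary so that it is not one of the $\lambda_k$. Let $3r_*$ be the least distance between distinct points of $\{\lambda_k:\lambda_k<\lambda_*\}\cup\{\lambda_*\}$. Constants, including those implied by $\lesssim$, $O(\cdot)$ and ``small'', depend only on $d$, $L$, $Z_0$, $s$, $\|\log\rho\|_{C^s}$, $\lambda_*$ and $r_*$. For functions, $O(\cdot)$ refers to the sup norm.

\section{Main results}\label{s:main}

The sample enters only through
\[
\delta=\|\cK^M_{\eps/2}-\cK_{\eps/2}\|_{\zeta\to0}.
\]

\begin{theorem}\label{t:delta}
Let $\rho\in L^\infty$ and let the $x^i$ be independent with law $\rho$. For all $\eps\le\eps_0$ and $0<c\le\|\rho\|_{L^\infty}$,
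\[
\mathbb P(\delta>c)\le C_1\eps^{-d/2}\exp(-C_2M\eps^{d/2}c^2),
\]
where $C_1,C_2>0$ depend only on $d,L,Z_0,\eps_0$ and $\|\rho\|_{L^\infty}$.
\end{theorem}

Thus $\delta\lesssim M^{-1/2}\eps^{-d/4}(\log M)^{1/2}$ with high probability once the right side is small. In Theorem~3.1 of \citet{WR21} the prefactor is the exponential of a $(2d+1)$th power of logarithms. The next two theorems are deterministic and hold for any sample.

\begin{theorem}[Standard weights]\label{t:standard}
Let $\log\rho\in C^s$ with $s>1$, and let $\alpha\in[0,1]$. There are $C_3,C_4>0$ such that the following hold when $\eps+\eps^{-1}\delta<C_3$ and $\lambda_k\le\lambda_*$.
\begin{enumerate}[(a)]
\item $|\lambda_{k,\eps}-\lambda_k|\le C_4\eps$ and $|\lambda^M_{k,\eps}-\lambda_k|\le C_4(\eps+\eps^{-1}\delta)$.
\item $d_{C^0}(\bar E_{k,\eps},E_k)\le C_4\eps$ and $d_{C^0}(\bar E^M_{k,\eps},E_k)\le C_4(\eps+\eps^{-1}\delta)$.
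\end{enumerate}
\end{theorem}

\begin{theorem}[Sinkhorn weights]\label{t:sinkhorn}
Let $\log\rho\in C^s$ with $s>2$, $s\ne3$, and put $\theta=\min\{2,(s+1)/2\}$. There are $C_3,C_4>0$ such that the following hold when $\eps^2+\eps^{-1}\delta<C_3$ and $\lambda_k\le\lambda_*$.
\begin{enumerate}[(a)]
\item $|\lambda_{k,\eps}-\lambda_k|\le C_4\eps^2$ and $|\lambda^M_{k,\eps}-\lambda_k|\le C_4(\eps^2+\eps^{-1}\delta)$.
\item $d_{C^0}(\bar E_{k,\eps},E_k)\le C_4\eps^\theta$ and $d_{C^0}(\bar E^M_{k,\eps},E_k)\le C_4(\eps^\theta+\eps^{-1}\delta)$.
\end{enumerate}
\end{theorem}

When $s=3$, lowering $s$ gives (a) unchanged and (b) with every $\theta<2$. The eigenvalues of the graph Laplacians obey (a) with an extra $O(\eps)$, because $\eps^{-1}(1-e^{-\eps\lambda})=\lambda+O(\eps)$.

Theorem~\ref{t:standard} is Theorem~3.2 of \citet{WR21} with $s>3/2$ relaxed to $s>1$. Theorem~\ref{t:sinkhorn} is their Theorem~3.3, except that they state $\theta=2$ for all $s>2$. That change cannot be avoided.

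\begin{proposition}\label{p:sharp}
Take Sinkhorn weights on $\D=\R/2\pi\mathbb Z$.
\begin{enumerate}[(a)]
\item Let $2<s<3$ and $\rho\propto\exp(|\sin x|^s)$, so that $\log\rho\in C^s$. For some $k$, the distance $d_{C^0}(\bar E_{k,\eps},E_k)$ is not $O(\eps^{\theta'})$ for any $\theta'>(s+1)/2$.
\item There are a positive density $\rho\in W^{3,\infty}$ and an index $k$ for which it is not $O(\eps^2)$.
\end{enumerate}
\end{proposition}

The extra derivative enters the original argument in its Theorem~6.1, which bounds $\log(\rho^{1/2}U_\eps)$ in $W^{r,\infty}$ for all $r<s+1$. Since $U_\eps$ is analytic, that function is only as smooth as $\rho$.

We prove Theorems~\ref{t:standard} and~\ref{t:sinkhorn} together. Lowering $s$ if necessary, assume that $q<s<2q$ and that $s$ is not an integer. Put
\[
\theta=\min\{q,(s+1)/2\},\qquad\beta=\min\{1,(s-1)/2\}.
\]
Then $0<\beta\le q-\half$, $\;\theta\le1+\beta$ and $\beta+\theta\ge q$. Outside Section~\ref{s:kernel} we take $\eps$ to be small.

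\section{Function space preliminaries}\label{s:function}

We use the following standard facts.

\emph{Gaussian smoothing.} For $t>0$, $a\ge0$, $1\le p\le\infty$ and a multi-index $\gamma$,
\begin{equation}\label{e:heat}
\|\nabla\cC_tu\|_{L^p}\lesssim t^{-1/2}\|u\|_{L^p},\qquad
\|\partial^\gamma\cC_tu\|_0\lesssim(1+t^{(a-|\gamma|)/2})\|u\|_{C^a}.
\end{equation}
(If $|\gamma|>a$, differentiate the kernel and subtract from $u$ its Taylor polynomial.)

\emph{Elliptic regularity} \citep[Chapters 6, 8 and 9]{GT01}. The operator $\cL$ is self-adjoint on $L^2(\sigma^2\dd x)$, with domain the Sobolev space $H^2$ and discrete spectrum. For $|z|\le\lambda_*$, $u\in H^2$, and $\phi\in E_k$ with $\lambda_k\le\lambda_*$,
\begin{equation}\label{e:elliptic}
\|u\|_0\lesssim\|(z-\cL)u\|_{L^\infty}+\|u\|_{L^2},\qquad\|\phi\|_{C^{s+1}}\lesssim\|\phi\|_{L^2}.
\end{equation}

\emph{Spectral projections} \citep{K76}. If a circle $\Gamma$ avoids the spectrum of $\cA$, then $\frac1{2\pi i}\oint_\Gamma R_z(\cA)\,\dd z$ projects onto the spectral subspace that it encloses. Two projections at distance less than $1$ have equal rank.

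\emph{Bernstein's inequality.} The mean of $M$ independent copies of a centred variable, bounded by $b$ and of variance at most $v$, exceeds $u$ in modulus with probability at most $2\exp(-Mu^2/(2v+\frac23bu))$.

\medskip
Call a family of functions $F_\eta$ \emph{admissible} if it is a finite sum of terms
\[
\int\prod_{i=1}^Nf_i(x+\eta y_i)\,\dd\nu(y_1,\dots,y_N),\qquad\|f_i\|_{C^s}\lesssim1,
\]
where $\nu$ is a fixed signed measure on $(\R^d)^N$, invariant under $y\mapsto-y$, with all absolute moments finite. The $f_i$ do not depend on $\eta$. Products of admissible families are admissible, and so is $\cC_\eps F_\eta$. Write $F^{(j)}$ for the Taylor coefficient of $\eta^{2j}=\eps^j$ at $\eta=0$.

\begin{lemma}\label{l:taylor}
If $F_\eta$ is admissible, then $\|F_\eta-F^{(0)}\|_{C^1}\lesssim\eps^\beta$. Moreover, in the sense of distributions,
\begin{equation}\label{e:taylor}
F_\eta=\sum_{j<q}\eps^jF^{(j)}+\eps^q\sum_{|\gamma|\le q}\partial^\gamma u_\gamma,\qquad\|u_\gamma\|_{C^{s-q}}\lesssim1 .
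\end{equation}
\end{lemma}

\begin{proof}
By the symmetry of $\nu$, odd Taylor terms in $\eta$ integrate to zero. The product and its $x$-gradient are $C^{s-1}$ in $\eta$, with norms polynomially bounded in $y$. This gives the first claim.

For the second, let the $f_i$ first be smooth, and apply Taylor's formula with integral remainder of order $2q$. The remainder is $\eps^q$ times an integral, with weights polynomial in $y$ and $\tau\in[0,1]$, of products
\[
\prod_i\partial^{\gamma_i}f_i(x+\tau\eta y_i),\qquad\sum_i|\gamma_i|=2q.
\]
At most one factor carries more than $q$ derivatives. If it carries $q+j$, the others carry $q-j$ in total. Applying $(\partial f)g=\partial(fg)-f\,\partial g$ a total of $j$ times, we obtain a sum of derivatives, of order at most $j\le q$, of products in which no factor carries more than $q$ derivatives. The $C^{s-q}$ norms of these products are controlled by the $\|f_i\|_{C^s}$.

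This proves \eqref{e:taylor} for smooth $f_i$. Since $2q-2\le q$, both the $F^{(j)}$ and the $u_\gamma$ involve at most $q$ derivatives of each $f_i$. The identity therefore extends to $f_i\in C^s$ by mollification.
\end{proof}

The next lemma will solve both the continuum and the empirical Sinkhorn problem.

\begin{lemma}\label{l:quadratic}
Let $\cA$ be an operator on a real commutative unital Banach algebra, with $\|\cA\|,\|(I+\cA)^{-1}\|\le N$ for some $N\ge1$. If $e=1-\cA1$ has norm at most $1/(10N^3)$, then $(1+w)\,\cA(1+w)=1$ has a solution with $\|w\|\le2N\|e\|$.
\end{lemma}

\begin{proof}
The equation reads $w=(I+\cA)^{-1}(e+ew-w\,\cA w)$. On the ball $\|w\|\le2N\|e\|$, the right side has Lipschitz constant at most $N(1+4N^2)\|e\|\le\half$. At $w=0$ its norm is at most $N\|e\|$. It is thus a contraction of the ball.
\end{proof}

\section{Convergence of the weights as $\eps\to0$}\label{s:weights}

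We have $2/(1+e^{-|\xi|^2/2})=2-\hat k(\xi)$ for an even Schwartz function $k$ on $\R^d$. Comparing Fourier coefficients gives
\begin{equation}\label{e:inverse}
2(I+\cC_\eps)^{-1}u(x)=2u(x)-\int_{\R^d}k(y)\,u(x+\eta y)\,\dd y,
\qquad\text{so}\quad\|(I+\cC_\eps)^{-1}\|_0\lesssim1 .
\end{equation}
Hence the following family is admissible, with $\tilde h^{(0)}=\sigma$:
\[
\tilde h=\begin{cases}\sigma-\alpha\rho^{-\alpha}(\cC_\eps\rho-\rho)&\text{for standard weights},\\
2(I+\cC_\eps)^{-1}\sigma&\text{for Sinkhorn weights.}\end{cases}
\]

\begin{proposition}\label{p:weights}
We have $h=\tilde h+O(\eps^q)$. In particular, both $h$ and $\cC_\eps h$ are $\sigma+O(\eta)$.
\end{proposition}

\begin{proof}
For standard weights, expand $h=\rho(\cC_\eps\rho)^{-\alpha}$ to first order in $\cC_\eps\rho-\rho=O(\eta)$.

For Sinkhorn weights, apply Lemma~\ref{l:quadratic} on $C^0$ to $\cA u=\sigma^{-1}\cC_\eps(\sigma u)$. The inverse of $I+\cA$ is bounded by \eqref{e:inverse}, and $e=O(\eps)$ because $\sigma\in C^2$. We obtain the positive solution $h=\sigma(1+w)=\sigma+O(\eps)$ of $h\,\cC_\eps h=\rho$. Then $h-\cC_\eps h=O(\eps)$, and so
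\[
\Big(\frac{h+\cC_\eps h}2\Big)^2=\rho+\Big(\frac{h-\cC_\eps h}2\Big)^2=\sigma^2+O(\eps^2).
\]
Take square roots and apply \eqref{e:inverse}.

The last assertion follows because admissible families are Lipschitz in $\eta$.
\end{proof}

\section{Deterministic convergence of operators}\label{s:deterministic}

Fix $\psi$ with $\|\psi\|_{C^{s+1}}\lesssim1$. For a continuous function $f$, define the vector field
\begin{equation}\label{e:flux}
J[f](x)=\half\,\E\int_0^1\!\!\int_0^1X\,f(x-t\eta X)\,f(x+(1-t)\eta X)\;X\cdot\nabla\psi(x+(t'-t)\eta X)\,\dd t'\,\dd t .
\end{equation}
With $\omega(x,y)=f(x)f(y)(\psi(y)-\psi(x))$, we claim that
\begin{equation}\label{e:div}
f\,\cC_\eps(f\psi)-\psi f\,\cC_\eps f=\E\,\omega(x,x+\eta X)=\eps\,\nabla\cdot J[f].
\end{equation}
The first equality is immediate. Since $\omega$ is antisymmetric and $X$ is symmetric, the middle term equals
\[
\half\E\big[\omega(x,x+\eta X)-\omega(x-\eta X,x)\big]
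=\frac\eta2\,\nabla\cdot\E\int_0^1X\,\omega\big(x-t\eta X,\,x+(1-t)\eta X\big)\,\dd t
\]
as a distribution. Writing the increment of $\psi$ as an integral of its gradient gives the second equality.

In particular $m\cL_\eps\psi=\nabla\cdot J[h]$. By Proposition~\ref{p:weights}, used in \eqref{e:flux} and in the middle term of \eqref{e:div} respectively,
\begin{equation}\label{e:replace}
J[h]-J[\tilde h]=O(\eps^q),\qquad\nabla\cdot\big(J[h]-J[\tilde h]\big)=O(\eps^{q-1/2}).
\end{equation}
The components of $J[\tilde h]$ are admissible, as one sees by inserting the formula for $\tilde h$ into \eqref{e:flux}. Denote its Taylor coefficients by $J^{(j)}$. Then $J^{(0)}=\half\sigma^2\nabla\psi$, whose divergence is $\sigma^2\cL\psi$. Also $m=\sigma^2+O(\eps^\beta)$: for $q=2$ we have $m=\sigma^2$, and for $q=1$ we have $\beta<\half$. The first part of Lemma~\ref{l:taylor} now yields
\begin{equation}\label{e:pointwise}
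\|\cL_\eps-\cL\|_{C^{s+1}\to C^0}\lesssim\eps^\beta .
\end{equation}

This rate is too weak for the theorems. The next proposition shows that it is enough to bound the error after smoothing. For a constant $\kappa\ge1$, fixed in its proof, let
\begin{equation}\label{e:G}
\cG_\eps=\big(\kappa-\eps^{-1}(\cC_\eps-I)\big)^{-1}=\eps\sum_{n\ge0}(1+\kappa\eps)^{-n-1}\cC_{n\eps},
\end{equation}
and let $\Omega=\{z\in\mathbb C:|z|\le\lambda_*,\ \dist(z,\spec\cL)\ge r_*\}$.

\begin{proposition}[Stability]\label{p:stability}
As $\eps\to0$, we have $\|R_z(\cL_\eps)-R_z(\cL)\|_0\to0$ uniformly for $z\in\Omega$. Moreover
\begin{equation}\label{e:stability}
\|R_z(\cL_\eps)u\|_0\lesssim\|\cG_\eps(mu)\|_0\lesssim\|u\|_0\qquad(z\in\Omega,\ u\in C^0).
\end{equation}
\end{proposition}

\begin{proof}
Put $\cB=\nabla\log\sigma\cdot\nabla$ and $\cB_\eps=\eps^{-1}(\cP_\eps-\cC_\eps)$. Then
\[
\cB_\eps u(x)=\frac1\eps\,\E\Big[\Big(\frac{h(x+\eta X)}{\cC_\eps h(x)}-1\Big)\big(u(x+\eta X)-u(x)\big)\Big].
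\]
The first factor is $O(\eta(1+|X|))$ by Proposition~\ref{p:weights}. So for $p=1$ and $p=\infty$,
\begin{equation}\label{e:B}
\|\cB_\eps u\|_{L^p}\lesssim\min\{\eta^{-1}\|u\|_{L^p},\ \|\nabla u\|_{L^p}\}.
\end{equation}
Read \eqref{e:G} as an integral over $t>0$, with $n=\lfloor t/\eps\rfloor$. For $\kappa\eps\le1$ we have $(1+\kappa\eps)^{-n-1}\le e^{-\kappa t/2}$. By \eqref{e:heat} and \eqref{e:B}, $\|\cB_\eps\cC_{n\eps}\|_{L^p}\lesssim t^{-1/2}$, including when $n=0$. Thus $\|\cB_\eps\cG_\eps\|_{L^p}\lesssim\kappa^{-1/2}$, and we fix $\kappa$ so that this norm is at most $\half$ for both values of $p$. Then
\[
R_\kappa(\cL_\eps)=\cG_\eps(I-\cB_\eps\cG_\eps)^{-1}.
\]
This operator is symmetric for $m\,\dd x$, while $\cG_\eps$ is symmetric for $\dd x$. Hence for $u,v\in C^0$,
\[
\Big|\int mv\,R_\kappa(\cL_\eps)u\,\dd x\Big|=\Big|\int\cG_\eps(mu)\,(I-\cB_\eps\cG_\eps)^{-1}v\,\dd x\Big|\le2\|\cG_\eps(mu)\|_0\|v\|_{L^1}.
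\]
As $m\gtrsim1$, this is \eqref{e:stability} with $\kappa$ in place of $z$.

Applying \eqref{e:pointwise} to $\rho$ and to the uniform density gives $\|\cB_\eps-\cB\|_{C^{s+1}\to C^0}\lesssim\eps^\beta$. For each $t>0$, $\cC_{n\eps}\to\cC_t$ in norm from $C^0$ to $C^{s+1}$. By dominated convergence in $t$, we get $\cG_\eps\to\cG:=R_\kappa(\half\Delta)$ and $\cB_\eps\cG_\eps\to\cB\cG$ in norm on $C^0$, uniformly for bounded $\|\log\rho\|_{C^s}$. So $R_\kappa(\cL_\eps)\to\cG(I-\cB\cG)^{-1}=R_\kappa(\cL)$.

To pass from $\kappa$ to $z\in\Omega$, use
\[
R_z(\cL_\eps)=\big(I+(z-\kappa)R_\kappa(\cL_\eps)\big)^{-1}R_\kappa(\cL_\eps).
\]
With $\cL$ in place of $\cL_\eps$, the inverse on the right equals $I+(\kappa-z)R_z(\cL)$. This is bounded on $C^0$, uniformly on $\Omega$, by self-adjointness and \eqref{e:elliptic}. The inverse for $\cL_\eps$ therefore exists for small $\eps$ and converges to it uniformly.
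\end{proof}

\begin{proposition}[Consistency]\label{p:consistency}
Let $\lambda=\lambda_k\le\lambda_*$ and $\phi\in E_k$ with $\|\phi\|_0=1$. Put $\tilde\lambda=\eps^{-1}(1-e^{-\eps\lambda})$. The residual $r=m(\cL_\eps+\tilde\lambda)\phi$ satisfies
\[
\|r\|_0\lesssim\eps^\beta,\qquad\Big|\int r\phi\,\dd x\Big|\lesssim\eps^q,\qquad\|\cG_\eps r\|_0\lesssim\eps^\theta .
\]
\end{proposition}

\begin{proof}
By \eqref{e:elliptic} we may take $\psi=\phi$ above, and the first bound follows from \eqref{e:pointwise}. Call a distribution \emph{negligible} if it has the form
\[
\eps^q\Big(v_0+\nabla\cdot v+\sum_{|\gamma|\le q+1}\partial^\gamma u_\gamma\Big),\qquad\|v_0\|_0,\ \|v\|_0,\ \|u_\gamma\|_{C^{s-q}}\lesssim1,
\]
and write $\equiv$ for equality up to a negligible term. We show that $r\equiv0$. By \eqref{e:replace} and Lemma~\ref{l:taylor},
\[
m\cL_\eps\phi\equiv\sum_{j<q}\eps^j\,\nabla\cdot J^{(j)}.
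\]

For standard weights, $m\phi=\phi\tilde h\,\cC_\eps\tilde h+O(\eps)$, so $m\phi\equiv\sigma^2\phi$ by the same lemma. Thus $r\equiv(\tilde\lambda-\lambda)\sigma^2\phi\equiv0$.

For Sinkhorn weights $m=\sigma^2$, and we need the identity
\begin{equation}\label{e:second}
\nabla\cdot J^{(1)}=\tfrac14\nabla\cdot(\sigma^2\nabla\cL\psi)=\half\sigma^2\cL^2\psi .
\end{equation}
Both vector fields depend continuously on $(\sigma,\psi)\in C^2\times C^3$, so it suffices to check this for smooth $\sigma>0$ and $\psi$. Put $V=-\Delta\sigma/(2\sigma)$, so that $(\half\Delta+V)(\sigma\psi)=\sigma\cL\psi$. The function $\tilde h=\sigma-\frac\eps4\Delta\sigma+O(\eps^2)$ differs by $O(\eps^2)$ from $f=\sigma e^{\eps V/2}$, so $J[f]=J^{(0)}+\eps J^{(1)}+O(\eps^2)$. Multiplying out three exponential series,
\[
f\,\cC_\eps(f\psi)=\sigma\,e^{\eps V/2}e^{\eps\Delta/2}e^{\eps V/2}(\sigma\psi)=\sigma^2\big(\psi+\eps\cL\psi+\half\eps^2\cL^2\psi\big)+O(\eps^3).
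\]
Subtract $\psi$ times the same formula for the constant function $1$. By \eqref{e:div}, this gives \eqref{e:second}. Hence $r\equiv(\tilde\lambda-\lambda+\half\eps\lambda^2)\sigma^2\phi\equiv0$.

Since $\|\phi\|_{C^{q+1}}\lesssim1$, integration by parts now gives the second bound. By \eqref{e:heat} and $s<2q$,
\[
\|\cC_tr\|_0\lesssim\eps^q\big(1+t^{(s-2q-1)/2}\big)\qquad(t>0).
\]
Use this for the terms $n\ge1$ of \eqref{e:G}, and the first bound for $n=0$. The exponent of $t$ is not $-1$, because $s$ is not an integer. So
\[
\|\cG_\eps r\|_0\lesssim\eps^{1+\beta}+\eps^q\Big(1+\int_\eps^1t^{(s-2q-1)/2}\,\dd t\Big)\lesssim\eps^{1+\beta}+\eps^q+\eps^{(s+1)/2}\lesssim\eps^\theta.\qedhere
\]
\end{proof}

\section{Convergence of the kernel operator for finite data}\label{s:kernel}

\begin{proof}[Proof of Theorem~\ref{t:delta}]
Partition $\D$ into cubes $Q$ with centres $y_Q$ and side $\ell=L/\lceil2L/\zeta\rceil$. Then $\eta\lesssim\ell\le\zeta/2$. For $n\in\mathbb N_0^d$ let
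\[
p_{Q,n}(y)=\mathbf 1_Q(y)\Big(\frac{y-y_Q}\ell\Big)^n,\qquad S_{Q,n}=\int p_{Q,n}\,\dd(\rho^M-\rho).
\]
Fix $x\in\D$ and $u$ with $\|u\|_\zeta\le1$, and let $F(y)=g_{\eps/2,L}(x-y)u(y)$. Let $b_Q$ be the supremum of $|F|$ on the complex polydisc of radius $\zeta$ about $y_Q$. For $y$ in this polydisc and $y'\in Q$,
\[
|g_{\eps/2}(x-y)|\lesssim g_{\eps/2}(x-\operatorname{Re}y)\lesssim g_\eps(x-y'),
\]
because $|x-\operatorname{Re}y|^2\ge\half|x-y'|^2-O(\eps)$. Periodising and averaging over $y'\in Q$ gives $\sum_Qb_Q\lesssim\ell^{-d}$. By Cauchy's estimates, $F=\sum_{Q,n}a_{Q,n}p_{Q,n}$ on $\D$ with $|a_{Q,n}|\le2^{-|n|}b_Q$. Integrating against $\rho^M-\rho$, we find a constant $C_0\ge1$ such that
\[
\delta\le C_0\,\ell^{-d}\sup_{Q,n}|S_{Q,n}| .
\]

Now $|p_{Q,n}|\le2^{-|n|}$, and its variance is at most $4^{-|n|}\ell^d\|\rho\|_{L^\infty}$. For $c\le\|\rho\|_{L^\infty}$, Bernstein's inequality gives
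\[
\mathbb P\big(|S_{Q,n}|>c\ell^d/C_0\big)\le2\exp(-2^{|n|}T),\qquad T=\frac{M\ell^dc^2}{4C_0^2\|\rho\|_{L^\infty}} .
\]
If $T\ge1$, the sum over $n$ and over the $O(\eps^{-d/2})$ cubes is $O(\eps^{-d/2}e^{-T})$. If $T<1$, this bound on the probability holds trivially.
\end{proof}

\section{Convergence of the weighted operator for finite data}\label{s:weighted}

\begin{proposition}\label{p:variance}
For small $\eps$ and $\delta$, both $\cP_\eps$ and $\cP^M_\eps$ map $C^0$ into $H^\infty_\zeta$, and
\[
\|\cP_\eps\|_{0\to\zeta}\lesssim1,\qquad\|\cP^M_\eps-\cP_\eps\|_\zeta\lesssim\delta .
\]
\end{proposition}

\begin{proof}
By \eqref{e:strip} and $\cK^{(M)}_\eps=\cC_{\eps/2}\cK^{(M)}_{\eps/2}$,
\[
\|\cK_\eps\|_{0\to\zeta}\lesssim1,\qquad\|\cK^M_\eps-\cK_\eps\|_\zeta\lesssim\delta .
\]
A complex translate of $g_\eps$ still has integral $1$. So for $x+iy\in\D_\zeta$, Proposition~\ref{p:weights} gives
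\[
|\cC_\eps h(x+iy)-\sigma(x)|\lesssim\E|h(x+\eta X)-\sigma(x)|\lesssim\eta .
\]
In the same way $\cC_\eps\rho(x+iy)=\rho(x)+O(\eta)$. Thus $\cK_\eps U_\eps=\cC_\eps h$ and $\cK_\eps1=\cC_\eps\rho$ map $\D_\zeta$ into a fixed compact subset of the open right half-plane. For either normalisation it follows that $U_\eps$ and $1/\cK_\eps U_\eps$ are bounded in $H^\infty_\zeta$, which proves the first bound. The claims about $\cP^M_\eps$ will follow from its definition once we show that
\[
\|U^M_\eps-U_\eps\|_\zeta\lesssim\delta .
\]

For standard weights this holds because $z\mapsto z^{-\alpha}$ is Lipschitz near that compact set.

For Sinkhorn weights, \eqref{e:B} gives $\|\cP_\eps-\cC_\eps\|_0\lesssim\eta$, so $\|(I+\cP_\eps)^{-1}\|_0\lesssim1$ by \eqref{e:inverse}. The identity $(I+\cP_\eps)^{-1}=I-\cP_\eps(I+\cP_\eps)^{-1}$ transfers this bound to $H^\infty_\zeta$. On that space the operator $\cA u=U_\eps\cK^M_\eps(U_\eps u)$ is within $O(\delta)$ of $\cP_\eps$. Hence $\cA$ and $(I+\cA)^{-1}$ are bounded, and $\|1-\cA1\|_\zeta\lesssim\delta$. Apply Lemma~\ref{l:quadratic} in the algebra of functions in $H^\infty_\zeta$ that are real on $\D$. It gives a solution $U_\eps(1+w)$ of the empirical Sinkhorn problem with $\|w\|_\zeta\lesssim\delta$. This solution is positive on $\D$, so it is $U^M_\eps$.
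\end{proof}

\section{Convergence of spectral data}\label{s:spectral}

\begin{proof}[Proof of Theorems~\ref{t:standard} and~\ref{t:sinkhorn}]
We prove the bounds for $\cP^M_\eps$. Those for $\cP_\eps$ follow by the same argument with $\rho$ in place of $\rho^M$, so that $\delta=0$.

\emph{Counting eigenvalues.} For $z\in\Omega$,
\begin{equation}\label{e:lift}
R_z(\cL_\eps)=(1+\eps z)^{-1}\big(\eps I+\cP_\eps R_z(\cL_\eps)\big).
\end{equation}
By Propositions~\ref{p:stability} and~\ref{p:variance}, it follows that $\|R_z(\cL_\eps)\|_\zeta\lesssim1$. Since $\|\cL^M_\eps-\cL_\eps\|_\zeta\lesssim\eps^{-1}\delta$ is small, $R_z(\cL^M_\eps)$ exists on $H^\infty_\zeta$ and is within $O(\eps^{-1}\delta)$ of $R_z(\cL_\eps)$. Eigenfunctions of $\cP^{(M)}_\eps$ with non-zero eigenvalue lie in $H^\infty_\zeta$, so we may count them in either that space or $C^0$.

Let $\Gamma\subset\Omega$ be the circle of radius $r_*$ about $-\lambda_k$. Let $\Pi$, $\Pi_\eps$ and $\Pi^M_\eps$ be the corresponding spectral projections of $\cL$, $\cL_\eps$ and $\cL^M_\eps$. Then
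\begin{equation}\label{e:proj}
\|\Pi_\eps-\Pi\|_0\to0,\qquad\|\Pi^M_\eps-\Pi_\eps\|_\zeta\lesssim\eps^{-1}\delta,\qquad\|\Pi_\eps\|_{0\to\zeta}\lesssim1 .
\end{equation}
For the last bound, integrate \eqref{e:lift} around $\Gamma$ and note that the first term contributes nothing. The three projections therefore have equal rank. The interval $[r_*-\lambda_*,0]$ is covered by $\Omega$ and the discs bounded by these circles, and $\Omega$ contains no eigenvalues. Counting down from $0$, we see that $\Gamma$ encloses exactly those eigenvalues of $\cL^{(M)}_\eps$ whose indices $j$ have $\lambda_j=\lambda_k$. So $\Pi^{(M)}_\eps$ has range $\bar E^{(M)}_{k,\eps}$.

\emph{Eigenspaces.} Let $\phi$, $\tilde\lambda$ and $r$ be as in Proposition~\ref{p:consistency}. Then
\[
\Pi_\eps\phi-\phi=\frac1{2\pi i}\oint_\Gamma\frac{R_z(\cL_\eps)(\cL_\eps+\tilde\lambda)\phi}{z+\tilde\lambda}\,\dd z .
\]
By \eqref{e:stability}, this has sup norm $\lesssim\|\cG_\eps r\|_0\lesssim\eps^\theta$. Together with \eqref{e:proj}, it follows that $u=\Pi^M_\eps\Pi_\eps\phi$ satisfies
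\begin{equation}\label{e:close}
\|u-\phi\|_0\lesssim\eps^\theta+\eps^{-1}\delta,\qquad\|u\|_\zeta\lesssim1 .
\end{equation}
In particular $\|u\|_0\ge\half$. The map $\Pi^M_\eps\Pi_\eps:E_k\to\bar E^M_{k,\eps}$ is thus injective, and so bijective because the dimensions agree. Now \eqref{e:close} bounds $d_{C^0}$ in both directions, which proves (b).

\emph{Eigenvalues.} The bijection preserves real functions. We can therefore choose a real $\phi$ for which $\cL^M_\eps u=-\mu u$, where $\mu=\eps^{-1}(1-\exp(-\eps\lambda^M_{k,\eps}))$. By the symmetry of $\cL_\eps$,
\[
(\tilde\lambda-\mu)\int m\phi u\,\dd x=\int r\phi\,\dd x+\int r(u-\phi)\,\dd x+\int m\phi\,(\cL^M_\eps-\cL_\eps)u\,\dd x .
\]
The integral on the left is bounded below, by \eqref{e:elliptic} and \eqref{e:close}. The terms on the right are $O(\eps^q)$, $O(\eps^\beta(\eps^\theta+\eps^{-1}\delta))$ and $O(\eps^{-1}\delta)$. Since $\beta+\theta\ge q$, we get $|\mu-\tilde\lambda|\lesssim\eps^q+\eps^{-1}\delta$. The map $t\mapsto-\eps^{-1}\log(1-\eps t)$ sends $\mu$ to $\lambda^M_{k,\eps}$ and $\tilde\lambda$ to $\lambda_k$, and it is $2$-Lipschitz on $[0,\lambda_*]$ for small $\eps$. This proves (a).
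\end{proof}

\appendix
\section{Proof of Proposition~\ref{p:sharp}}

The eigenfunctions of $\cL$ span a dense subspace of $H^2$, which embeds in $C^1$ when $d=1$. So in each example we may choose a real $\phi\in E_k$ with $\|\phi\|_0=1$ and $\phi'(0)\ne0$. It satisfies
\begin{equation}\label{e:ode}
\phi''+(\log\rho)'\phi'+2\lambda_k\phi=0 .
\end{equation}

\begin{proof}[Proof of (a)]
We argue as in Bernstein's inverse theorem of approximation theory. Suppose that $v_\eps\in\bar E_{k,\eps}$ satisfy $\|v_\eps-\phi\|_0\lesssim\eps^{\theta'}$, where $2\theta'>s+1$. By \eqref{e:proj}, $\|v_\eps\|_\zeta\lesssim1$. Cauchy's estimates then give $\|v_\eps\|_{C^N}\lesssim\eps^{-N/2}$ for each fixed $N$. The differences $D_j=v_{4^{-j-1}}-v_{4^{-j}}$ therefore satisfy, for $0<a<N$,
\[
\|D_j\|_{C^a}\lesssim\|D_j\|_0^{1-a/N}\|D_j\|_{C^N}^{a/N}\lesssim2^{j(a-2\theta'(1-a/N))}.
\]
Choose $s+1<a<\min\{4,2\theta'\}$ and then $N$ large. The right side is summable, so $\phi\in C^a$. Dividing \eqref{e:ode} by $\phi'$ shows that $\log\rho\in C^{a-1}$ near $0$. This is false, since $a-1>s$.
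\end{proof}

\begin{proof}[Proof of (b)]
Take $2\pi\rho=1+\half\sum_{n\ge1}n^{-4}\sin nx$. It lies in $W^{3,\infty}$ because $\sum n^{-1}\sin nx$ is bounded, and the preceding sections apply with $s=5/2$. On the interval $Y=(0,\half)$ it is smooth, with $4\pi\rho'''=\log(2\sin\frac x2)$.

Suppose that $v_\eps\in\bar E_{k,\eps}$ and that $w_\eps=\eps^{-2}(\phi-v_\eps)$ is uniformly bounded. Let $w\in L^\infty$ be a weak-$*$ limit point. By Theorem~\ref{t:sinkhorn}(a) and self-adjointness, $\|(\cL_\eps+\tilde\lambda)v_\eps\|_{L^2}\lesssim\eps^2$. Symmetry and \eqref{e:pointwise} then show that, along a subsequence, $\eps^{-2}r$ tends in distributions on $Y$ to $\half(\rho w')'$ plus an $L^2$ function. On the other hand, \eqref{e:second} gives
\[
r=\big(J[h]-J^{(0)}-\eps J^{(1)}\big)'+O(\eps^2).
\]
Here $J[h]=J[\tilde h]+O(\eps^2)$, and $J[\tilde h]$ has a Taylor expansion to all orders, locally uniformly on $Y$. Comparing the two limits, $\half\rho w'-J^{(2)}$ is bounded on $Y$.

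The coefficient $J^{(2)}$ is a combination of products of $\sigma$, $\sigma$ and $\phi'$ carrying four derivatives in total. Such a product is $O(|\log x|)$ on $Y$ unless all four fall on one factor. Insert $\tilde h=\sigma-\frac\eps4\sigma''+O(\eps^3)$ into \eqref{e:flux}. The coefficients of $\sigma\sigma''''\phi'$ and of $\sigma^2\phi^{(5)}$ are respectively
\[
\E\int_0^1\Big(\frac{t^4X^6}{24}-\frac{t^2X^4}8\Big)\dd t=0,\qquad
\frac{\E X^6}{48}\int_0^1\!\!\int_0^1(t'-t)^4\,\dd t'\,\dd t=\frac1{48}.
\]
By \eqref{e:ode}, $\rho\phi^{(5)}=-\rho''''\phi'+O(|\log x|)$. Hence $w'=c/x+O(|\log x|)$ on $Y$ with $c\ne0$, which contradicts $w\in L^\infty$.
\end{proof}

\end{document}
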